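\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hroot}{H_{\mathrm{root}}}
\newcommand{\Hfull}{H_{\mathrm{full}}}
\newcommand{\Hrest}{H_{\mathrm{rest}}}

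\title{Central limit theorems for heterogeneous spatial autoregressions on graphons at every sparsity level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Lunde proved that sample means of a heterogeneous spatial autoregression on a sparse graphon are asymptotically Gaussian when the average degree is at least logarithmic in the population size. They asked whether the logarithm can be removed, and how many moments of the degrees are needed. We answer both questions. The central limit theorem holds for an arbitrary sequence of graphons, at every sparsity level and every sampling fraction, as soon as the effect of deleting one node has a uniformly integrable square. Suppose that the normalized expected degree, its reciprocal and the input have bounded moments of orders $a$, $b$ and $c$ under the stationary law of the walk. These bounds guarantee the theorem if and only if $1/a+2/b+2/c<1$, and equality is allowed under uniform integrability. The variance formula of Li and Lunde holds whenever the average degree diverges, however slowly, and can fail when it does not. The ordinary $t$-interval for a small subsample remains valid at bounded average degree, and even when the degrees have infinite variance. The proof combines a martingale central limit theorem for symmetric functionals of a graphon sample with an inequality for pairwise deletion effects that holds on every graph.
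\end{abstract}

\section{Introduction}

When each outcome in a population responds to the outcomes of its neighbors, every observation carries a trace of every other. \citet{LL} showed that classical inference can survive this feedback if the network is treated as random. For a heterogeneous spatial autoregression on a graphon with $N$ nodes, they proved a central limit theorem for the mean of $n$ responses. They deduced that the $t$-interval, computed without the network, is valid when $n/N\to0$.

Their argument compares the graph with its conditional expectation, and so needs all degrees to concentrate at once. It therefore requires average degree at least of order $\log N$. It also requires a graphon bounded below and, for unbounded inputs, several fourth-moment conditions on the graphon. These hypotheses exclude networks in which a typical person has a bounded number of contacts. Their paper closes by asking whether the logarithm is necessary, and whether $2+\delta$ moments of the degrees would do.

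We show that no sparsity condition is needed. Our main theorem has a single hypothesis besides the contraction condition that defines the model: the effect of deleting a node must have a uniformly integrable square. Without peer effects this is the classical condition on the inputs. We then determine exactly which moments of the degrees and inputs guarantee the theorem. Given the weighted fourth moment of the input assumed by \citet{LL}, the critical number of degree moments is three, and it decreases to two as the inputs become bounded. Their variance formula turns out to be a separate matter from normality: it needs the average degree to diverge, at any rate.

The main idea is to prove normality without first linearizing the statistic, which would fail at bounded degree because the edges then contribute at leading order. We reveal the nodes one at a time and show that the conditional variances of the resulting martingale concentrate. This requires only that the interaction between two deletions be $o(N^{-1/2})$ in mean. For the autoregression that bound is automatic: on any graph, the interactions of all pairs of deletions on a given response sum to at most a constant times the largest input.

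Section~\ref{sec:model} fixes the model. Section~\ref{sec:main} contains the limit theorems, their consequences for inference, and the examples that show where they stop. Section~\ref{sec:outline} describes the three tools behind them, and Section~\ref{sec:conclusion} lists what remains open. The appendix gives complete proofs.

\subsection{Model}\label{sec:model}

We use the model of \citet{LL}, without the restriction $\rho_N\to0$. The quantities $\rho,w,\gamma,z$ below may all depend on $N\ge3$.

\begin{definition}[Graphon]
Let the types $\xi_1,\dots,\xi_N$ and the variables $U_{ij}=U_{ji}$, $i<j$, be independent and uniform on $[0,1]$. Let $w\ge0$ be symmetric and measurable with $\iint w=1$, and let $\rho\in(0,1]$ satisfy $\rho w\le1$. Set $A_{ii}=0$ and $A_{ij}=\one\{U_{ij}\le\rho w(\xi_i,\xi_j)\}$ for $i\ne j$.
\end{definition}

Every symmetric connection function with values in $[0,1]$, other than zero, has this form. Dense graphs, graphs of bounded average degree, block models with many small blocks and random geometric graphs are all included. We write $i\sim j$ if $A_{ij}=1$, and $d_i$ for the degree of $i$. The walk matrix $P$ has entries $A_{ij}/d_i$, with a zero row if $d_i=0$.

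\begin{definition}[Heterogeneous spatial autoregression]
For measurable $z,\gamma:[0,1]\to\mathbb R$ with $\sup|\gamma|<1$, put $Z_i=z(\xi_i)$, $\gamma_i=\gamma(\xi_i)$ and $\Gamma=\operatorname{diag}(\gamma_i)$. The responses are the solution of
\[
Y=Z+\Gamma PY,\qquad\text{that is,}\qquad Y=RZ,\quad R:=(I-\Gamma P)^{-1}.
\]
\end{definition}

We observe $Y_i$ for $i$ in a deterministic set $S\subseteq[N]$ of size $n$. The sample mean and sample variance are $\bar Y_S$ and $s_S^2$, the population mean is $\bar Y_N$, and the target is $\mu_N=\E Y_1$.

\begin{definition}[Deletion effects]
For $O\subseteq[N]$, let $Y^{(O)}$ be the response computed on the graph induced on $[N]\setminus O$, extended by $Y_i^{(O)}=0$ for $i\in O$. The effect of node $j$ on node $i$ is $\delta_{ij}:=Y_i-Y_i^{(j)}$, so that $\delta_{jj}=Y_j$. Put
\[
\Delta_j:=\sum_i\delta_{ij},\qquad \Lambda_j^2:=\Delta_j^2+\sum_i\delta_{ij}^2,\qquad J_j:=\sum_i|\delta_{ij}| .
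\]
\end{definition}

Thus $\Delta_j$ is the net effect of $j$ on the population total, $J_j$ is its gross effect, and $Y_j^2\le\Lambda_j^2\le2J_j^2$.

\subsection{Related work}

\paragraph*{Autoregressions on graphons}
The closest result, and to our knowledge the strongest previous one for this model, is Theorem~2.6 of \citet{LL}. We take from that paper the mean-field variance formula, the leave-one-node-out identities, the use of reversibility to pass to a dual vector, and the two-stage reading of the variance in its Remark~2.8. The grouping of the randomness into vertex blocks, also used there, goes back to \citet{Borgs} and \citet{LLS}. \citet{LunLah} prove limit theorems for the empirical degree distribution of a graphon, also above logarithmic degree.

\paragraph*{Add-one costs}
Proving a martingale central limit theorem from the cost of adding one point is the method of \citet{KL} and \citet{PY}; see \citet{CT} for random connection models. There the conditional variance is handled by spatial stabilization, which is not available for a general graphon. The principle that small second differences force normality underlies the bounds of \citet{Chat} and \citet{LPS}, whose moment requirements were lowered to $2+\epsilon$ on Poisson space by \citet{Trau}. Proposition~\ref{prop:general} is a qualitative result in this tradition. It uses exchangeability to work with only a first moment of the second difference.

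\paragraph*{Graphs of bounded average degree}
\citet{Cao} and \citet{SW} prove central limit theorems for locally approximable functionals of sparse Erd\H os--R\'enyi and rank-one graphs with independent weights, using a local tree limit. We assume no local limit, and our marks may depend on the types that generate the graph. Mean-field approximations for related opinion dynamics with growing degrees are given by \citet{AO}. The column sums of $R$ are a signed form of PageRank, and \citet{HHL} show that PageRank on an undirected graph is bounded by the degree.

\paragraph*{Summary}
Table~\ref{tab} compares the hypotheses, in the notation of Section~\ref{sec:main}.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{0.29\linewidth}p{0.35\linewidth}p{0.27\linewidth}}
\toprule
&\citet{LL}&This paper\\
\midrule
Average degree, for normality&$\gtrsim\log N$ and $o(N)$&arbitrary\\
Average degree, for $\sigma^2_{n,N}$&$\gtrsim\log N$ and $o(N)$&$\to\infty$\\
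Lower bound&$w\ge c_0$&a moment of $1/g$\\
Bounded inputs&$\iint w^{2+\delta}\le K$ and a mixed-norm bound&$g^2$ uniformly integrable\\
Inputs with $\int gz^4\le K$&four moments of $g$, $\|w\|_\infty=o(\sqrt N)$, further kernel bounds&$3+\delta$ moments of $g$\\
Bias of the mean-field target&$\log N/(N\rho)$ plus further terms&$1/(N\rho)$\\
\bottomrule
\end{tabular}
\caption{Comparison with the previous theorem. The last three rows take $g\ge c_0$.}\label{tab}
\end{table}

\section{Main results}\label{sec:main}

\subsection{Conditions}

All bounds, and all statements of uniform integrability, are uniform in $N$.

\begin{assumption}[Basic conditions]\leavevmode
\begin{itemize}[leftmargin=3em]
\item[(M1)] $\sup_x|\gamma(x)|\le\bar\gamma<1$.
\item[(L)] $\Lambda_1^2$ is uniformly integrable.
\end{itemize}
\end{assumption}

Condition (L) can be checked from the model's ingredients. Let $g(x)=\int w(x,v)\,dv$ and $\theta=(N-1)\rho$, so that $\theta$ is the expected average degree and $\E[d_1\mid\xi_1]=\theta g(\xi_1)$. Let $\pi(dx)=g(x)\,dx$, a probability measure. We say that $f=f_N$ is \emph{uniformly in $L^p(\pi)$} if $|f|^p$ is uniformly integrable under $\pi$ when $p<\infty$, and if $f$ is uniformly bounded when $p=\infty$.

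\begin{assumption}[Setting (H): three moments]
The function $g$ is positive almost everywhere. For some $a\in[1,\infty]$ and $b,c\in[2,\infty]$ with
\begin{equation}\label{eq:holder}
\frac1a+\frac2b+\frac2c=1,
\end{equation}
the functions $g$, $1/g$ and $z$ are uniformly in $L^a(\pi)$, $L^b(\pi)$ and $L^c(\pi)$, respectively.
\end{assumption}

If the three norms are merely bounded and the left side of \eqref{eq:holder} is less than one, then (H) holds with smaller exponents. Note that (H) does not involve $\rho$, and involves $w$ only through $g$.

\begin{proposition}[Moments control deletion effects]\label{prop:H}
Under (M1) and (H), $J_1^2$ is uniformly integrable, whatever the sequence $\rho$. In particular (L) holds. If $N\rho$ is bounded and $Z_1^2$ is uniformly integrable, one may take $b=\infty$ in \eqref{eq:holder} and omit the conditions $g>0$ and on $1/g$.
\end{proposition}

\begin{remark}[Special cases]\label{rem:cases}
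Suppose $g\ge c_0>0$, so that $b=\infty$ is allowed. Then (H) holds if $z$ is bounded and $g(\xi_1)^2$ is uniformly integrable. It also holds if $g$ is bounded and $Z_1^2$ is uniformly integrable.

Both settings of \citet{LL} imply (H), since they assume $w\ge c_0$. In their setting (B), $z$ is bounded and $\int g^{2+\delta}\le\iint w^{2+\delta}\le K$. In their setting (U), $\int g^4\le K$ and $\int gz^4\le K$, which are bounded norms with $a=3$ and $c=4$. None of their other conditions on the graphon is used.
\end{remark}

\subsection{The limiting variance}

Put $\tau^2_{n,N}:=n\Var\bar Y_S$. Exchangeability gives
\begin{equation}\label{eq:tau}
\tau^2_{n,N}=\frac{N-n}{N-1}\Var Y_1+\frac{n-1}{N-1}\,N\Var\bar Y_N .
\end{equation}
This is the variance that is correct at every sparsity level.

The mean-field variance of \citet{LL} is built from the operator
\[
(Tf)(x)=\frac1{g(x)}\int w(x,v)f(v)\,dv,
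\]
which is Markov and reversible with respect to $\pi$. Let $y^\circ$ and $\beta^\circ$ be the Neumann-series solutions of
\[
y^\circ=z+\gamma Ty^\circ,\qquad\beta^\circ=1/g+T(\gamma\beta^\circ).
\]
Define $\mu_N^\circ=\int y^\circ\,dx$ and
\begin{gather}
\Hroot:=y^\circ,\qquad\Hfull:=g\big\{\beta^\circ y^\circ-T(\gamma\beta^\circ Ty^\circ)\big\},\qquad\Hrest:=\Hfull-\Hroot,\label{eq:H}\\
\sigma^2_{n,N}:=\Big(1-\frac nN\Big)\Var\Hroot(\xi_1)+\frac nN\Var\Hfull(\xi_1).\notag
\end{gather}
These are the same objects as in that paper. Indeed, $q=g\beta^\circ$ is its occupation density, and \eqref{eq:H} rearranges to its formula
\[
\Hrest(v)=\int q(u)\gamma(u)\frac{w(u,v)}{g(u)}\big\{y^\circ(v)-(Ty^\circ)(u)\big\}\,du .
\]

\subsection{The central limit theorem}

\begin{theorem}[CLT at every sparsity level]\label{thm:clt}
Assume (M1) and (L), and let $n\to\infty$ with $n\le N$. Then $\tau_{n,N}$ is bounded, and $s_S^2-\Var Y_1\to0$ in probability. If $\liminf\tau_{n,N}>0$, then
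\[
\frac{\sqrt n\,(\bar Y_S-\mu_N)}{\tau_{n,N}}\Rightarrow N(0,1).
\]
\end{theorem}

\begin{theorem}[Mean-field variance]\label{thm:mf}
Assume (M1), (H) and $N\rho\to\infty$. Then
\begin{equation}\label{eq:mf}
\E\big(Y_1-\Hroot(\xi_1)\big)^2+\E\big(\Delta_1-\Hfull(\xi_1)\big)^2\to0,
\end{equation}
and $\max_{n\le N}|\tau_{n,N}-\sigma_{n,N}|\to0$. Consequently, if $n\to\infty$ and $\liminf\sigma_{n,N}>0$, then
\[
\frac{\sqrt n\,(\bar Y_S-\mu_N)}{\sigma_{n,N}}\Rightarrow N(0,1).
\]
\end{theorem}

By Remark~\ref{rem:cases}, Theorem~\ref{thm:mf} contains Theorem~2.6 of \citet{LL}.

\begin{remark}[No peer effects]
If $\gamma\equiv0$, then $\Lambda_1^2=2Z_1^2$. For centered inputs of unit variance, the Lindeberg--Feller theorem shows that (L) is then necessary for normality to hold along every sequence $n\to\infty$.
\end{remark}

\subsection{Variance estimation and network-free inference}

For a small subsample, the population mean need only be negligible. This is possible even when $\Lambda_1$ has no bounded second moment.

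\begin{theorem}[Studentized CLT]\label{thm:t}
Assume (M1), $n\to\infty$ and $\liminf\Var Y_1>0$. Then
\[
\frac{\sqrt n\,(\bar Y_S-\mu_N)}{s_S}\Rightarrow N(0,1)
\]
in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item (L) holds and $n=o(N)$.
\item $Y_1^2$ is uniformly integrable and, for some $r\in(1,2]$, $\E J_1^r$ is bounded and $n=o(N^{2-2/r})$.
\item $z$ is bounded, either $g\ge c_0>0$ or $N\rho$ is bounded, and for some $r\in(1,2]$, $\int g^r\le K$ and $n=o(N^{2-2/r})$.
\end{enumerate}
\end{theorem}

Case (c) covers scale-free networks. If $\PP(g(\xi_1)>x)\le Kx^{-\alpha}$ with $1<\alpha<2$, it applies whenever $n\le N^{2-2/\alpha-\epsilon}$ for some $\epsilon>0$.

\subsection{The mean-field target}

The logarithm can also be removed from the bias bound in Proposition~2.15 of \citet{LL}.

\begin{proposition}[Bias]\label{prop:bias}
Assume (M1), $g\ge c_0>0$ and $z\in L^2(\pi)$. Then
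\[
|\mu_N-\mu_N^\circ|\le\frac{C(\bar\gamma,c_0)\,\|z\|_{L^2(\pi)}}{N\rho}.
\]
\end{proposition}

If $g\ge c_0$, $\|z\|_{L^2(\pi)}$ is bounded and $\sqrt n=o(N\rho)$, the theorems above therefore hold with $\mu_N^\circ$ in place of $\mu_N$.

\subsection{Sharpness}

Say that \emph{normality fails} if $\liminf N\Var\bar Y_N>0$ and no affine normalization of $\bar Y_N$ converges in law to $N(0,1)$. All the models below have $|\gamma|\le1/2$.

\begin{proposition}[The conditions cannot be relaxed]\label{prop:sharp}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Lindeberg's condition cannot replace (L). There is a model in which $\E\Lambda_1^2=O(1)$ and $\E\Lambda_1^4=o(N)$, but normality fails.
\item Let $a\in[1,\infty]$ and $b,c\in[2,\infty]$ satisfy $1/a+2/b+2/c\ge1$. There is a model in which $\|g\|_{L^a(\pi)}$, $\|1/g\|_{L^b(\pi)}$ and $\|z\|_{L^c(\pi)}$ are bounded, but normality fails.
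\item If $a<\infty$ and $b=\infty$, the model in (b) can be chosen with $w\ge c_0$, $\rho w\le1/2$, $\rho\to0$, $N\rho\ge\sqrt N/2$ and $\liminf\sigma_{N,N}>0$.
\item If $N\rho\to\theta_0\in(0,\infty)$, there is a model satisfying (H) in which $\liminf(\tau^2_{n,N}-\sigma^2_{n,N})>0$ for all $n=o(N)$.
\end{enumerate}
\end{proposition}

\begin{remark}[How many moments of the degrees?]
Let $g\ge c_0$ and $\delta>0$. By Proposition~\ref{prop:H} and Proposition~\ref{prop:sharp}(c), bounds on $\int g^{2+\delta}$ and $\int g|z|^c$ guarantee the CLT if and only if $c>2+2/\delta$. So $2+\delta$ moments of the degrees are enough when the inputs have enough moments. When $c=4$ they are not enough for any $\delta\le1$, even under the common conditions (M1)--(M5) of \citet{LL}.
\end{remark}

\section{Proof outline}\label{sec:outline}

Theorem~\ref{thm:clt} is proved first for the population total. The finite-population CLT then passes from the total to a subsample. Three tools are needed.

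\subsection{Normality from two differences}

The first tool is not specific to the autoregression. Suppose that, for each $O\subseteq[N]$ with $|O|\le2$, we have a square-integrable variable $F^{(O)}$. It is to be a function of the graph induced on $[N]\setminus O$ and of its types, which does not depend on the labels of the nodes. Write $F=F^{(\emptyset)}$ and
\[
\Delta_j=F-F^{(j)},\qquad\Delta_{jk}=F-F^{(j)}-F^{(k)}+F^{(jk)}.
\]
For $F^{(O)}=\sum_iY_i^{(O)}$, this agrees with the earlier meaning of $\Delta_j$.

\begin{proposition}[CLT for symmetric functionals]\label{prop:general}
Suppose that $\Delta_1^2$ is uniformly integrable and $\sqrt N\,\E|\Delta_{12}|\to0$. Then $\Var F/N\le\E\Delta_1^2$. Along any subsequence on which $\Var F/N\to v$, we have $(F-\E F)/\sqrt N\Rightarrow N(0,v)$.
\end{proposition}

The proof bounds the effect of one node on a later conditional variance in two ways. The second difference shows that it is $o(N^{-1/2})$ in mean. Bessel's inequality over the nodes not yet revealed shows that $N$ times its square is uniformly integrable. Together these make it $o(N^{-1/2})$ in $L^2$, which is what the Efron--Stein inequality requires. The rate is critical: for independent signs $x_i$, the functional $N^{-1/2}\sum_{i<j}x_ix_j$ has $\sqrt N|\Delta_{12}|=1$ and a centered chi-squared limit.

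\subsection{Total sensitivity of a response}

Write $\kappa=(1-\bar\gamma)^{-1}$. Deleting a neighbor of $m$ changes row $m$ of $P$ by $O(1/d_m)$, and there are $d_m$ neighbors. The interaction of two such deletions is $O(1/d_m^2)$, and there are fewer than $d_m^2$ pairs. The degrees cancel in both cases, which leads to the following bounds.

\begin{lemma}[Total sensitivity]\label{lem:sens}
Under (M1), on every graph and for every node $m$,
\[
\sum_j|\delta_{mj}|\le3\kappa^2\|Z\|_\infty,\qquad
\sum_{j\ne k}\big|Y_m-Y_m^{(j)}-Y_m^{(k)}+Y_m^{(jk)}\big|\le26\kappa^3\|Z\|_\infty .
\]
\end{lemma}

Condition (L) implies $\E\|Z\|_\infty=o(\sqrt N)$. The second hypothesis of Proposition~\ref{prop:general} thus holds with no assumption on the graph.

\subsection{From deletion effects to moments}

We may enlarge $\bar\gamma$ so that $\bar\gamma\ge1/2$. On the non-isolated nodes, let $Q=(1-\bar\gamma)\sum_{t\ge0}\bar\gamma^tP^t$, a stochastic matrix. Powers and products of vectors are taken entrywise.

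\begin{lemma}[Envelope]\label{lem:env}
Under (M1), on every graph, $J_j=|Z_j|$ if $d_j=0$, and otherwise
\[
J_j^2\le C(\bar\gamma)\,d_j^2\,(Qd^{-2})_j\,(QZ^2)_j .
\]
\end{lemma}

One factor $d_j$ turns the law of a node into the stationary law of the walk. What is left is a product of $d$, $d^{-2}$ and $Z^2$ at three times of a stationary walk, and H\"older's inequality gives \eqref{eq:holder}. An infinite exponent needs an extra argument, because realized degrees are not uniformly comparable to their means. Lemma~\ref{lem:walk} supplies it by controlling the degrees that the walk actually meets.

\section{Conclusion}\label{sec:conclusion}

Asymptotic normality and network-free inference in this model do not rest on concentration of the degrees. They follow from control of the effect of a single node, and growing degrees are needed only to replace the variance and the target by their mean-field values. Several points remain open. Condition (L) is sufficient, and sharp in the senses of Proposition~\ref{prop:sharp}, but we do not have a necessary and sufficient condition for an individual sequence of models. Our argument gives no rate of convergence. At bounded degree, we have not found a closed form for the two variances in \eqref{eq:tau}.

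\appendix
\section*{Appendix}

\section{Notation and conventions}

Constants $C$ do not depend on $N$, and UI stands for uniformly integrable. We write $\varphi_M(x)=x^2\wedge M^2$, which is $2M$-Lipschitz and vanishes at $0$. The following facts are used throughout.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item A nonnegative family is UI if and only if, for each $\epsilon>0$, it is dominated by a constant plus a family with means at most $\epsilon$. Hence UI is preserved by conditional expectations, and by Markov operators under their stationary laws. A UI sequence that tends to $0$ in probability tends to $0$ in $L^1$.
\item The vertex blocks $B_k=(\xi_k,(U_{kl})_{l<k})$ are independent. Put $\F_k=\sigma(B_1,\dots,B_k)$ and $D_kH=\E[H\mid\F_k]-\E[H\mid\F_{k-1}]$. A function of the graph with node $k$ deleted does not involve $B_k$. If $H^{(k)}$ does not involve $B_k$, then $D_kH=D_k(H-H^{(k)})$. Orthogonality of the $D_kH$ gives the Efron--Stein inequality in the form
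\[
\Var H\le\sum_k\E(H-H^{(k)})^2 .
\]
\item Since $d_iP_{ik}$ is symmetric, $P$ contracts $\ell^p(d)$ for $p\ge1$, and $d_iQ_{ik}=d_kQ_{ki}$. On the non-isolated nodes we have, entrywise, $I\le\kappa Q$, $PQ\le2Q$ and $|R|\le\kappa Q$. The same holds for $T$, $\pi$ and $Q^\circ:=(1-\bar\gamma)\sum_t\bar\gamma^tT^t$.
\item If $W$ is binomial with mean $m$, then $\E(1+W)^k\le C_k(1+m)^k$ for every real $k$. Also $\E(W-m)^4\le C(1+m)^2$ and $\PP(W\le m/2)\le e^{-m/8}$.
\end{enumerate}

\section{Proof of Proposition~\ref{prop:general}}

\emph{Step 1: reduction to one conditional variance.} By (F2), $D_kF=D_k\Delta_k$. This gives the variance bound, and by (F1) the variables $(D_kF)^2$ are UI in $(k,N)$.

We use the martingale CLT \citep[Corollary~3.1]{HH}: the row sums of a martingale difference array converge to $N(0,v)$ if the conditional Lindeberg sums tend to $0$ and the summed conditional variances tend to the constant $v$, both in probability. For the array $D_kF/\sqrt N$, the Lindeberg condition follows from UI. Fix $M>0$ and $\epsilon\in(0,1)$, and put $V_k=\E[\varphi_M(D_kF)\mid\F_{k-1}]$. Then
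\begin{align*}
&\E\Big|\frac1N\sum_k\E[(D_kF)^2\mid\F_{k-1}]-\frac{\Var F}N\Big|\\
&\qquad\le2\sup_{k,N}\E\big[(D_kF)^2;|D_kF|>M\big]+\Big(\epsilon+\frac1N\Big)M^2+\max_{k\le(1-\epsilon)N}(\Var V_k)^{1/2}.
\end{align*}
It suffices to show that the last term tends to $0$, since we may then let $\epsilon\to0$ and $M\to\infty$ in turn.

\emph{Step 2: Efron--Stein.} Let $j<k\le(1-\epsilon)N$. The variable $\E[\varphi_M(D_kF^{(j)})\mid\F_{k-1}]$ does not involve $B_j$. It differs from $V_k$ by at most $2MG_{jk}$, where
\[
G_{jk}:=\E\big[\,|D_k\Delta_j|\bigm|\F_{k-1}\big].
\]
By (F2), $\Var V_k\le4M^2\sum_{j<k}\E G_{jk}^2$. We must show that $N\E G_{jk}^2\to0$, uniformly in $j$ and $k$.

\emph{Step 3: a bound in mean.} The variable $\Delta_j-\Delta_{jk}=F^{(k)}-F^{(jk)}$ does not involve $B_k$. Hence $D_k\Delta_j=D_k\Delta_{jk}$, and
\begin{equation}\label{eq:G1}
\sqrt N\,\E G_{jk}\le2\sqrt N\,\E|\Delta_{12}|\to0 .
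\end{equation}

\emph{Step 4: a bound on the square.} For $l\ge k$, put $C_l=(\xi_l,(U_{li})_{i<k})$ and
\[
W_l=\E[\Delta_j\mid\F_{k-1},C_l]-\E[\Delta_j\mid\F_{k-1}].
\]
Note that $W_k=D_k\Delta_j$. The $C_l$ are independent of one another and of $\F_{k-1}$. So, given $\F_{k-1}$, the $W_l$ are independent and centered, and $\E[\Delta_jW_l\mid\F_{k-1}]=\E[W_l^2\mid\F_{k-1}]$. They also have the same conditional law, because $\Delta_j$ is invariant under permutations of $\{k,\dots,N\}$. Bessel's inequality gives
\[
(N-k+1)\,\E[W_k^2\mid\F_{k-1}]\le\E[\Delta_j^2\mid\F_{k-1}].
\]
Therefore $NG_{jk}^2\le\epsilon^{-1}\E[\Delta_j^2\mid\F_{k-1}]$, which is UI in $(j,k,N)$. By \eqref{eq:G1}, $NG_{jk}^2\to0$ in probability along any sequence of pairs $(j,k)$. By (F1) it tends to $0$ in mean, as required.\qed

\section{Deletion identities}

Let $P^{(O)}$ be the walk matrix after deleting $O$, with zero rows and columns on $O$, and put $\cE^O=P-P^{(O)}$. Let $\one_j$ be the $j$th unit vector. We have $\|Y^{(O)}\|_\infty\le\kappa\|Z\|_\infty$. Subtracting the equations for $Y$ and $Y^{(O)}$ gives
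\begin{equation}\label{eq:del}
(I-\Gamma P)(Y-Y^{(O)})=\sum_{j\in O}Z_j\one_j+\Gamma\cE^OY^{(O)} .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:sens}]
\emph{Rows of the perturbations.} Write $|\cdot|_m$ for the $\ell^1$ norm of row $m$ of a matrix. Then $|\cE^m|_m\le1$, $|\cE^j|_m\le2/d_m$ if $j\sim m$, and $|\cE^j|_m=0$ for all other $j$. Thus
\begin{equation}\label{eq:row1}
\sum_j|\cE^j|_m\le3 .
\end{equation}
Next consider $\cE^j+\cE^k-\cE^{jk}=P-P^{(j)}-P^{(k)}+P^{(jk)}$ for ordered pairs $j\ne k$. If $j=m$, its row $m$ is that of $\cE^k$. So the pairs containing $m$ contribute at most $4$ in total.

For the other pairs, row $m$ vanishes unless $j\sim m$ and $k\sim m$. In that case, with $d=d_m$, the entries in columns $j$ and $k$ equal $-1/(d(d-1))$. The entries at the other $d-2$ neighbors equal
\[
\frac1d-\frac2{d-1}+\frac1{d-2}=\frac2{d(d-1)(d-2)} .
\]
The row norm is at most $4/(d(d-1))$, and there are $d(d-1)$ such pairs. Hence
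\begin{equation}\label{eq:row2}
\sum_{j\ne k}|\cE^j+\cE^k-\cE^{jk}|_m\le8 .
\end{equation}

\emph{First differences.} Put $x_m=\sum_j|\delta_{mj}|$. By \eqref{eq:del} and \eqref{eq:row1},
\[
x_m\le\bar\gamma\|x\|_\infty+(1+3\bar\gamma\kappa)\|Z\|_\infty .
\]
Since $1+3\bar\gamma\kappa\le3\kappa$, the first claim follows.

\emph{Second differences.} Put $W^{jk}=Y-Y^{(j)}-Y^{(k)}+Y^{(jk)}$. Add \eqref{eq:del} for $O=\{j\}$ and $O=\{k\}$, and subtract it for $O=\{j,k\}$. The inputs cancel, leaving
\[
(I-\Gamma P)W^{jk}=\Gamma\big[\cE^j(Y^{(j)}-Y^{(jk)})+\cE^k(Y^{(k)}-Y^{(jk)})+(\cE^j+\cE^k-\cE^{jk})Y^{(jk)}\big].
\]
Take absolute values in coordinate $m$ and sum over $j\ne k$. In the first term, sum over $k$ using the first claim on the graph without $j$, and then over $j$ using \eqref{eq:row1}. This gives at most $9\kappa^2\|Z\|_\infty$, and the second term is symmetric. By \eqref{eq:row2}, the third term gives at most $8\kappa\|Z\|_\infty$. So $x'_m=\sum_{j\ne k}|W^{jk}_m|$ satisfies $x'_m\le\bar\gamma\|x'\|_\infty+26\kappa^2\|Z\|_\infty$, which proves the second claim.
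\end{proof}

The next lemma expresses one deletion in terms of the full graph, up to an error that is small when the neighbors have large degrees.

\begin{lemma}[One deletion]\label{lem:one}
Let $d_j\ge1$. For $m\ne j$ put $e_m=(PY)_m-(P^{(j)}Y^{(j)})_m$, and let $\varepsilon_j^2=d_j^{-1}\sum_{m\sim j}e_m^2$. Then $Y-Y^{(j)}=Rs$, where
\[
s_j=Y_j-\frac{\gamma_j}{d_j}\sum_{m\sim j}\gamma_me_m,\qquad s_m=-\frac{\gamma_m}{d_m}\big\{(PY)_m-e_m\big\}\quad(m\sim j),
\]
and $s$ vanishes elsewhere. Moreover,
\begin{equation}\label{eq:eps}
\varepsilon_j^2\le4\kappa^2\big\{Y_j^2\,(Pd^{-1})_j+\big(P(d^{-1}PY^2)\big)_j\big\}.
\end{equation}
\end{lemma}

\begin{proof}
For $m\ne j$, the two model equations give $Y_m-Y_m^{(j)}=\gamma_me_m$. Coordinate $j$ of the right side of \eqref{eq:del} is $Z_j+\gamma_j(PY^{(j)})_j$, which is therefore $s_j$. For $m\sim j$, since $Y_j^{(j)}=0$, we have $(\cE^jY^{(j)})_m=-(P^{(j)}Y^{(j)})_m/d_m$. This gives $s_m$.

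On the nodes other than $j$,
\[
e=\cE^jY+P^{(j)}\Gamma e,\qquad(\cE^jY)_m=\one\{m\sim j\}\,\frac{Y_j-(P^{(j)}Y)_m}{d_m}.
\]
Let $\nu_m$ be the larger of $1$ and the degree of $m$ after deleting $j$. Then $P^{(j)}$ contracts $\ell^2(\nu)$, so $\|e\|_{\ell^2(\nu)}\le\kappa\|\cE^jY\|_{\ell^2(\nu)}$. For $m\sim j$ we have $\nu_m\le d_m$ and $(P^{(j)}Y)_m^2\le2(PY^2)_m$. Hence
\[
\sum_{m\sim j}e_m^2\le\sum_{m\ne j}\nu_me_m^2\le\kappa^2\sum_{m\sim j}\frac{2Y_j^2+4(PY^2)_m}{d_m}.
\]
Division by $d_j$ gives \eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:env}]
The case $d_j=0$ is immediate, so let $d_j\ge1$. Put $\eta=Qd^{-2}$. By (F3) and Jensen's inequality,
\[
\sum_i|R_{im}|\le\kappa\,d_m(Qd^{-1})_m\le\kappa\,d_m\eta_m^{1/2}.
\]
Lemma~\ref{lem:one} and Cauchy--Schwarz then give
\[
J_j\le\kappa\,d_j\Big[\eta_j^{1/2}\big(|Y_j|+\varepsilon_j\big)+(P\eta)_j^{1/2}\big\{(P^2Y^2)_j^{1/2}+\varepsilon_j\big\}\Big].
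\]
By (F3), $P\eta\le2\eta$, $Y^2\le\kappa^2QZ^2$ and $P^2Y^2\le4\kappa^2QZ^2$. By \eqref{eq:eps} and $d\ge1$, also $\varepsilon_j^2\le C(QZ^2)_j$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:clt} and~\ref{thm:t}}

Since $Y$ is exchangeable, we may take $S$ to be a uniformly random $n$-subset, independent of $Y$.

We use the finite-population CLT of \citet{ER} and \citet{Hajek}. For each $N$, let $y_1,\dots,y_N$ be real numbers with mean $\bar y$, and let $b_N^2>0$ be the variance of $\sum_{i\in S}y_i$. Suppose that $n\to\infty$, $N-n\to\infty$, and for every $\epsilon>0$,
\[
\sum_i(y_i-\bar y)^2\,\one\{|y_i-\bar y|>\epsilon b_N\}=o\Big(\sum_i(y_i-\bar y)^2\Big).
\]
Then $\sum_{i\in S}(y_i-\bar y)/b_N\Rightarrow N(0,1)$.

\begin{lemma}[Sampling stage]\label{lem:samp}
Suppose that $Y_1^2$ is UI. Suppose also that $\bar Y_N-\mu_N\to0$ and, for each $M$, $N^{-1}\sum_i\varphi_M(Y_i)-\E\varphi_M(Y_1)\to0$, both in probability. Let $n\to\infty$, $n/N\to f$ and $\Var Y_1\to v_0$. Then, in probability, $s_S^2\to v_0$ and
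\[
\E\big[e^{it\sqrt n(\bar Y_S-\bar Y_N)}\bigm|Y\big]\to e^{-t^2(1-f)v_0/2}\qquad(t\in\mathbb R).
\]
\end{lemma}

\begin{proof}
UI allows us to remove the truncation, so $\hat v:=N^{-1}\sum_i(Y_i-\bar Y_N)^2\to v_0$ in probability. Given $Y$, the variable $\sqrt n(\bar Y_S-\bar Y_N)$ is centered with variance $\hat v(N-n)/(N-1)$. This proves the second claim if $(1-f)v_0=0$.

Otherwise $N-n\to\infty$ and $b_N^2/n\to(1-f)v_0>0$ in probability. Since $(Y_1-\bar Y_N)^2$ is UI,
\[
\E\big[(Y_1-\bar Y_N)^2;|Y_1-\bar Y_N|>\epsilon\sqrt n\big]\to0\qquad\text{for every }\epsilon>0 .
\]
So the hypotheses of the finite-population CLT hold in probability. Realize all rows on one probability space. Every subsequence then has a further subsequence along which the hypotheses hold almost surely, and the second claim follows.

Given $Y$, the average of $\varphi_M(Y_i)$ over $S$ has variance at most $M^4/n$ about the population average. Removing the truncation gives $n^{-1}\sum_{i\in S}Y_i^2-\E Y_1^2\to0$ in probability. As $\bar Y_S-\mu_N\to0$ in probability and $\mu_N$ is bounded, $s_S^2\to v_0$.
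\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
\emph{The population mean.} By (L), $Y_1^2$ is UI. For every $\epsilon>0$,
\[
\E\|Y\|_\infty^2\le\epsilon^2N+N\,\E[Y_1^2;|Y_1|>\epsilon\sqrt N].
\]
Since $\|Z\|_\infty\le2\|Y\|_\infty$, it follows that $\E\|Z\|_\infty^2=o(N)$. Take $F^{(O)}=\sum_iY_i^{(O)}$, which is square integrable. Sum the bounds of Lemma~\ref{lem:sens} over $m$ and use exchangeability:
\begin{equation}\label{eq:small}
\E J_1\le3\kappa^2\,\E\|Z\|_\infty=o(\sqrt N),\qquad\E|\Delta_{12}|\le\frac{26\kappa^3\,\E\|Z\|_\infty}{N-1}=o(N^{-1/2}).
\end{equation}
So Proposition~\ref{prop:general} applies. In particular $N\Var\bar Y_N$ is bounded, and so is $\tau_{n,N}$, by \eqref{eq:tau}.

\emph{The law of large numbers.} Deleting $j$ changes $N^{-1}\sum_i\varphi_M(Y_i)$ by at most $2MJ_j/N$. By (F2), the variance of this average is at most $4M^2\,\E J_1^2/N$. Now $J_1^2/N\le\sum_i\delta_{i1}^2\le\Lambda_1^2$ is UI, and it tends to $0$ in probability by \eqref{eq:small}. Hence the variance tends to $0$.

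\emph{Combining the stages.} It suffices to work along a subsequence on which $n/N\to f$, $\Var Y_1\to v_0$ and $N\Var\bar Y_N\to v_1$. Lemma~\ref{lem:samp} gives the claim about $s_S^2$. Conditioning on $Y$, it also gives
\[
\E e^{it\sqrt n(\bar Y_S-\mu_N)}=e^{-t^2(1-f)v_0/2}\,\E e^{it\sqrt n(\bar Y_N-\mu_N)}+o(1)\to e^{-t^2\{(1-f)v_0+fv_1\}/2}.
\]
By \eqref{eq:tau}, $\tau^2_{n,N}\to(1-f)v_0+fv_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
In case (a), $\tau^2_{n,N}-\Var Y_1\to0$ by \eqref{eq:tau}, and Theorem~\ref{thm:clt} applies.

For case (b), recall that martingale differences $M_k$ satisfy $\E|\sum_kM_k|^r\le2\sum_k\E|M_k|^r$ for $1\le r\le2$ \citep{vBE}. Let $\varphi$ be Lipschitz with $\varphi(0)=0$, and put $H=N^{-1}\sum_i\varphi(Y_i)$. By (F2), $\E|D_kH|^r\le CN^{-r}\E J_1^r$, so
\[
\E|H-\E H|^r\le CN^{1-r}.
\]
With $\varphi(x)=x$, this gives $\sqrt n(\bar Y_N-\mu_N)\to0$ in probability. With $\varphi=\varphi_M$, it gives the remaining hypothesis of Lemma~\ref{lem:samp}. Apply that lemma with $f=0$ along subsequences on which $\Var Y_1$ converges, and use Slutsky's lemma.

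In case (c), $Y_1$ is bounded, and $\E J_1^r$ is bounded by Lemma~\ref{lem:r} below. So (b) applies.
\end{proof}

\section{Moment conditions}

\subsection{The stationary walk}

Define a law $\hP$ for the graph, its types and a root $X_0$ by
\[
\hP(X_0=i,\ \mathcal A)=\frac{\E[d_i;\mathcal A]}{N\theta}
\]
for events $\mathcal A$ concerning the graph and types. Given these, run two independent simple random walks $(X_t)_{t\ge0}$ and $(X_{-t})_{t\ge0}$ from $X_0$. By reversibility, $(X_t)_{t\in\mathbb Z}$ is stationary.

For an array $f=(f_i)$ computed equivariantly from the graph and types, write $f[t]=f_{X_t}$ and $\hE f=\hE f[0]$. Thus $\hE f=\E[d_1f_1;d_1\ge1]/\theta$, and $P$ contracts the norms $(\hE|f|^p)^{1/p}$. Under $\hP$, the type $\xi[0]$ has law $\pi$. Given $\xi[0]=x$, the degree $d[0]$ is $1+\mathrm{Bin}(N-2,\rho g(x))$. So (F4) gives
\begin{equation}\label{eq:bin}
\hE\big[d[0]^k\bigm|\xi[0]\big]\le C_k\big(1+\theta g(\xi[0])\big)^k\qquad(k\in\mathbb R).
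\end{equation}

\begin{lemma}[Degrees along the walk]\label{lem:walk}
Suppose that $0\le\theta_-\le\theta g\le\theta_+$ almost everywhere. For all integers $k\ge1$ and $t$,
\[
\hE\big[d[t]^k\bigm|\xi[0]\big]\le C_k(1+|t|)^k(1+\theta_+)^k,\qquad
\hE\big[d[t]^{-k}\bigm|\xi[0]\big]\le C_k\frac{(1+|t|)^k}{(1+\theta_-)^k}.
\]
\end{lemma}

\begin{proof}
By symmetry and \eqref{eq:bin}, we may assume $t\ge1$. We use the standard embedding of the walk in continuous time, with unit rate on each edge. For $r\ge1$ introduce holding times $s_r$ such that the $d[r]s_r$ are independent standard exponentials, independent of the graph, types and walk. Put $\ell_t=s_1+\dots+s_{t-1}$.

\emph{The graph given the path.} The path $(i_0,\dots,i_t)$, the times $s_1,\dots,s_{t-1}$ and the graph with its types have joint density
\[
\frac1{N\theta}\prod_{r=0}^{t-1}A_{i_ri_{r+1}}\cdot\exp\Big\{-\sum_{r=1}^{t-1}s_rd_{i_r}\Big\}
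\]
with respect to the product of counting measure, Lebesgue measure and $\PP$. Let $K=\{i_0,\dots,i_t\}$. Let $\mathcal G_t$ be generated by the path, these times, and the types and edges inside $K$.

Under $\PP$, given the types and edges inside $K$, the vectors $(\xi_l,(A_{li})_{i\in K})$ for $l\notin K$ are i.i.d. The density reweights each of them by $e^{-L_l}$, where $L_l=\sum_{r=1}^{t-1}s_rA_{li_r}\in[0,\ell_t]$. So they are also i.i.d.\ under $\hP$ given $\mathcal G_t$. The number of neighbors of $X_t$ outside $K$ is therefore conditionally $\mathrm{Bin}(N-|K|,p')$, with
\[
p'=\frac{\E[A_{li_t}e^{-L_l}\mid\xi_K]}{\E[e^{-L_l}\mid\xi_K]}\ge\frac{e^{-\ell_t}\theta_-}{N-1}.
\]
Here the path and the times are held fixed in both expectations.

\emph{Positive moments.} If $2t\theta_+>N-1$, then $d[t]<2t\theta_+$ and we are done. Otherwise the denominator of $p'$ is at least $1/2$, because $L_l=0$ unless $l$ is adjacent to one of $i_1,\dots,i_{t-1}$. So $p'\le2\theta_+/(N-1)$. Since $X_t$ has at most $t$ neighbors inside $K$, the first bound follows from (F4).

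\emph{Negative moments.} As $d[t]\ge1$, we may assume $t\le\theta_-/2$, which is at most $(N-1)/2$. Let $1\le r\le t$. On $\{\ell_r\le1\}$, the binomial variable at step $r$ has mean at least $\theta_-/(2e)$. By (F4), on this event,
\[
\hP\big(d[r]<\theta_-/12\bigm|\mathcal G_r\big)\le e^{-\theta_-/44}.
\]
Let $r_*$ be the first $r\ge1$ with $d[r]<\theta_-/12$. If $r_*\le t$ and $\ell_{r_*}>1$, then $\sum_{r=1}^td[r]s_r\ge\theta_-/12$. This sum is a $\mathrm{Gamma}(t,1)$ variable independent of $\xi[0]$. Markov's inequality for its $k$th power gives
\[
\hP(r_*\le t\mid\xi[0])\le te^{-\theta_-/44}+C_k(t/\theta_-)^k\le C_k'(t/\theta_-)^k .
\]
On $\{r_*>t\}$ we have $d[t]^{-k}\le(12/\theta_-)^k$, and always $d[t]^{-k}\le1$. Since $\theta_-\ge2$, the second bound follows.
\end{proof}

\subsection{Uniform integrability}

\begin{lemma}[Population envelope]\label{lem:pop}
Under (M1) and (H), the function $\Psi:=g^2(Q^\circ g^{-2})(Q^\circ z^2)$ is UI under Lebesgue measure. The functions $z^2$, $\Hroot^2$ and $\Hfull^2$ are at most $C\Psi$, and hence are also UI.
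\end{lemma}

\begin{proof}
Write $\Psi=g\cdot f_1(Q^\circ f_2)(Q^\circ f_3)$, with $(f_1,f_2,f_3)=(g,g^{-2},z^2)$. Put $(p_1,p_2,p_3)=(a,b/2,c/2)$. If each $f_i$ is replaced by $f_i\one\{f_i\le M\}$, the result is at most $M^4$. By H\"older's inequality and (F3), the Lebesgue integral of the difference is at most
\[
\sum_i\|f_i\one\{f_i>M\}\|_{L^{p_i}(\pi)}\prod_{l\ne i}\|f_l\|_{L^{p_l}(\pi)}.
\]
This tends to $0$ as $M\to\infty$, uniformly in $N$, so (F1) applies.

For the last claim, $g^{-2}\le\kappa Q^\circ g^{-2}$, $z^2\le\kappa Q^\circ z^2$, $(y^\circ)^2\le\kappa^2Q^\circ z^2$ and $(\beta^\circ)^2\le\kappa^2Q^\circ g^{-2}$. Insert these in \eqref{eq:H}, and use Cauchy--Schwarz and $TQ^\circ\le2Q^\circ$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:H}]
\emph{Setup.} Put $u=d/(1+\theta)$ and $h=(1+\theta g)/(1+\theta)$. The function $h$ lies between $1$ and $g$, and $h\ge1/(1+\theta)$. So under either set of hypotheses, $h$, $1/h$ and $z$ are uniformly in $L^a(\pi)$, $L^b(\pi)$ and $L^c(\pi)$. Also $Z_1^2$ is UI, by Lemma~\ref{lem:pop} or by assumption. Set
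\[
(f_1,f_2,f_3)=(u,u^{-2},Z^2),\quad(f_1^\circ,f_2^\circ,f_3^\circ)=(h,h^{-2},z^2),\quad(p_1,p_2,p_3)=(a,b/2,c/2).
\]
By \eqref{eq:bin} and Lemma~\ref{lem:walk}, for every $k>0$,
\begin{align}
\hE\big[f_l[0]^k\bigm|\xi[0]\big]&\le C_kf_l^\circ(\xi[0])^k&&\text{for all }l,\label{eq:A}\\
\hE\big[f_l[t]^k\bigm|\xi[0]\big]&\le C_k(1+|t|)^{2k}&&\text{if }p_l=\infty.\label{eq:B}
\end{align}

\emph{A three-time estimate.} We claim that there is a function $\omega(M)\to0$, independent of $N$, with the following property. For each $i$ and all times $t_1,t_2,t_3$ within distance $m$ of one another,
\begin{equation}\label{eq:three}
\hE\big[f_1[t_1]\,f_2[t_2]\,f_3[t_3];\ f_i[t_i]>M\big]\le(1+m)^C\omega(M).
\end{equation}
At least one exponent is finite, by \eqref{eq:holder}. Let $l=i$ if $p_i<\infty$, and otherwise let $l$ be any index with $p_l<\infty$. Write $p=p_l$. By stationarity we may assume $t_l=0$. Let $\Phi$ be the product of the factors whose exponent is infinite.

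Apply H\"older's inequality with the finite exponents, attaching $\Phi$ and the indicator to $f_l$. The other norms are bounded, by stationarity and \eqref{eq:A}. So the left side of \eqref{eq:three} is at most
\[
C\,\hE\big[f_l[0]^p\,\Phi^p;\ f_i[t_i]>M\big]^{1/p}.
\]
Now condition on $\xi[0]$ and apply H\"older's inequality with three equal exponents. By \eqref{eq:A} and \eqref{eq:B}, the last expectation is at most
\[
C(1+m)^C\int f_l^\circ(x)^p\;\hP\big(f_i[t_i]>M\bigm|\xi[0]=x\big)^{1/3}\,\pi(dx).
\]
If $p_i=\infty$, the conditional probability is at most $C(1+m)^2/M$, by \eqref{eq:B}. If $i=l$, it is at most $\min\{1,Cf_l^\circ(x)/M\}$, by \eqref{eq:A}. Since $(f_l^\circ)^p$ is UI under $\pi$, \eqref{eq:three} follows in both cases.

\emph{Conclusion.} On $\{d_1=0\}$, $J_1^2=Z_1^2$ is UI. On $\{d_1\ge1\}$, Lemma~\ref{lem:env} bounds $J_1^2$ by $C$ times the value at node $1$ of $u\cdot f_1(Qf_2)(Qf_3)$. If each $f_i$ is replaced by $f_i\one\{f_i\le M\}$, this value is at most $M^4$. For $f\ge0$ we have $\E[u_1f_1;d_1\ge1]\le\hE f$; here the subscript denotes node $1$. So the mean of the difference is at most
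\[
\sum_{s,t\ge0}\bar\gamma^{s+t}\,\hE\big[f_1[0]f_2[s]f_3[-t];\ \max(f_1[0],f_2[s],f_3[-t])>M\big]\le C\omega(M),
\]
by \eqref{eq:three}. Now apply (F1).
\end{proof}

\begin{lemma}[Moments below two]\label{lem:r}
In case (c) of Theorem~\ref{thm:t}, $\E J_1^r$ is bounded.
\end{lemma}

\begin{proof}
Here $h$ is bounded below, so \eqref{eq:B} holds for $f_2=u^{-2}$. Summing over walk lengths gives $\hE[(Qu^{-2r})[0]\mid\xi[0]]\le C$. By Lemma~\ref{lem:env}, conditional Cauchy--Schwarz, Jensen's inequality and \eqref{eq:bin},
\[
\E J_1^r\le C+C\,\hE\big[u^{r-1}(Qu^{-2})^{r/2}\big]\le C+C\int h^{r-1}\,d\pi\le C\Big(1+\int g^r\,dx\Big).\qedhere
\]
\end{proof}

\section{The mean-field variance and the bias}

We identify a function $f$ of type with the array $(f(\xi_i))$, and write $\|f\|=(\hE f^2)^{1/2}$. Given $\xi[0]=x$ and $d[0]$, the types of the neighbors of $X_0$ are i.i.d.\ with density $w(x,\cdot)/g(x)$. Hence, for $f\in L^2(\pi)$,
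\begin{equation}\label{eq:step}
\hE\big[(Pf-Tf)[0]\bigm|\xi[0]\big]=0,\qquad\|Pf-Tf\|^2\le\hE\big[d^{-1}Tf^2\big]\le\frac1\theta\int Tf^2\,dx .
\end{equation}
By Cauchy--Schwarz, (F4) and \eqref{eq:bin}, $\hE[(\theta g/d-1)^2\mid\xi[0]]\le C/(1+\theta g)$. Thus
\begin{equation}\label{eq:recip}
\Big\|\frac\theta d-\frac1g\Big\|^2\le C\int\frac{d\pi}{g^2(1+\theta g)} .
\end{equation}
Let $\lambda=R^\top\one$ be the vector of column sums of $R$. On the non-isolated nodes put $\beta=\theta\lambda/d$. By reversibility, the equation $\lambda=\one+P^\top\Gamma\lambda$ becomes
\begin{equation}\label{eq:beta}
\beta=\theta/d+P\Gamma\beta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mf}]
\emph{Step 1: propagation of approximations.} For $p\in\{1,2\}$, write $f\approx_pf^\circ$ if $f^\circ$ is a function of type, $|f^\circ|^p$ is UI under $\pi$, and $\hE|f-f^\circ|^p\to0$. This relation is preserved by multiplication by $\gamma$, and by sums of series whose terms have geometrically decaying norms. The product of two relations $\approx_2$ is a relation $\approx_1$.

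Moreover, $f\approx_pf^\circ$ implies $Pf\approx_pTf^\circ$. Indeed, since $P$ and $T$ are contractions, it suffices to treat $f=f^\circ$ bounded by a constant $M$. Then \eqref{eq:step} gives $\|Pf-Tf\|^2\le M^2/\theta\to0$.

Since $b,c\ge2$, both $z^2$ and $g^{-2}$ are UI under $\pi$. Thus $Z\approx_2z$. As $\int(1+\theta g)^{-1}d\pi\le1/\theta$, \eqref{eq:recip} and (F1) give $\theta/d\approx_21/g$. The Neumann series for $Y$ and for \eqref{eq:beta} now yield
\begin{equation}\label{eq:approx}
Y\approx_2y^\circ,\qquad\beta\approx_2\beta^\circ,\qquad\beta Y-P(\gamma\beta PY)\approx_1\Hfull/g .
\end{equation}

\emph{Step 2: the deletion effect.} If $d_j\ge1$, Lemma~\ref{lem:one} gives $\Delta_j=\sum_m\lambda_ms_m$, that is,
\[
\frac\theta{d_j}\Delta_j=\big(\beta Y-P(\gamma\beta PY)\big)_j+\chi_j,\qquad|\chi_j|\le\big\{|\beta_j|+(P\beta^2)_j^{1/2}\big\}\varepsilon_j .
\]
By \eqref{eq:eps} and reversibility, $\|\varepsilon\|^2\le8\kappa^2\,\hE[d^{-1}PY^2]$. This tends to $0$, because $PY^2$ is UI under $\hP$ by \eqref{eq:approx}, while $d^{-1}\le1$ and $\hE d^{-1}\le1/\theta$. So $\hE|\chi|\le2\|\beta\|\,\|\varepsilon\|\to0$, and $\theta\Delta/d-\Hfull/g\to0$ in $\hP$-probability.

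\emph{Step 3: return to $\PP$.} We have $\E(d_1/\theta-g(\xi_1))^2\le1/\theta$ and $\PP(g(\xi_1)<2\epsilon)\le2\epsilon\int g^{-2}d\pi$. Hence, for any equivariant array of events $\mathcal A_i$ and any $\epsilon>0$,
\[
\PP(\mathcal A_1)\le\PP(d_1<\epsilon\theta)+\epsilon^{-1}\hP(\mathcal A_{X_0})\le C\epsilon+o(1)+\epsilon^{-1}\hP(\mathcal A_{X_0}).
\]
So convergence in $\hP$-probability at the root implies convergence in $\PP$-probability at node $1$, and $\PP(d_1=0)\to0$. The variables $g(\xi_1)$ and $(\Hfull/g)(\xi_1)$ are tight. Therefore $Y_1-\Hroot(\xi_1)$ and $\Delta_1-\Hfull(\xi_1)$ tend to $0$ in probability. Their squares are UI by Proposition~\ref{prop:H} and Lemma~\ref{lem:pop}, which proves \eqref{eq:mf}.

\emph{Step 4: the variance.} Put $Y_i'=\Hroot(\xi_i)+N^{-1}\sum_l\Hrest(\xi_l)$. By independence of the types, $n\Var\bar Y_S'=\sigma^2_{n,N}$. The array $W=Y-Y'$ is exchangeable, and
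\[
\Var W_1\le2\,\E\big(Y_1-\Hroot(\xi_1)\big)^2+\frac2N\Var\Hrest(\xi_1)\to0 .
\]
Its total is $\sum_iY_i-\sum_i\Hfull(\xi_i)$, so (F2) gives
\[
N\Var\bar W_N\le\E\big(\Delta_1-\Hfull(\xi_1)\big)^2\to0 .
\]
Applying \eqref{eq:tau} to $W$ shows that $|\tau_{n,N}-\sigma_{n,N}|^2\le n\Var\bar W_S\to0$, uniformly in $n$. Theorem~\ref{thm:clt} and Proposition~\ref{prop:H} give the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
Put $\psi=Py^\circ-Ty^\circ$. Then $Y-y^\circ=R\Gamma\psi$. Summing over nodes and using exchangeability gives $\mu_N-\mu_N^\circ=\E[\lambda_1\gamma_1\psi_1]$.

On $\{d_1=0\}$ we have $\lambda_1=1$ and $\psi_1=-(Ty^\circ)(\xi_1)$. This event has conditional probability at most $e^{-c_0\theta}$ given $\xi_1$, and $dx\le d\pi/c_0$. So it contributes at most $C\|z\|/\theta$. By \eqref{eq:step}, the complement contributes
\[
\hE[\beta\gamma\psi]=\hE[(\beta-\beta^\circ)\gamma\psi],\qquad\text{where }\|\psi\|\le C\|z\|\theta^{-1/2}.
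\]
By \eqref{eq:beta},
\[
(I-P\Gamma)(\beta-\beta^\circ)=\Big(\frac\theta d-\frac1g\Big)+(P-T)(\gamma\beta^\circ).
\]
Since $|\beta^\circ|\le\kappa/c_0$, \eqref{eq:step} and \eqref{eq:recip} give $\|\beta-\beta^\circ\|\le C\theta^{-1/2}$. Cauchy--Schwarz and $\theta\ge N\rho/2$ complete the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}

Each model is specified by a partition of the types into classes and by the connection probabilities $\rho w$ between classes. Write $F=\sum_iY_i$.

\emph{Part (a).} Let $K=N^{1/3}$. A node is a hub with probability $K/N$. Hubs have $\gamma=0$ and $z=\pm\sqrt K$, and the other nodes have $z=0$ and $\gamma=\pm1/2$, with equally likely signs. Two nodes are joined exactly when one is a hub and the other is not.

Let $K'$ be the number of hubs and $\bar Z$ their average input, with $\bar Z=0$ if $K'=0$. Then
\[
F=K'\bar Z+\bar Z\sum_i\gamma_i .
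\]
Given the set of hubs, $\bar Z$ and $\sum_i\gamma_i$ are independent, and $K'/K\to1$ in probability. So $F/\sqrt N$ converges in law to half the product of two independent standard normals. This limit is non-degenerate and not Gaussian, so normality fails by the convergence of types theorem.

If node $1$ is not a hub, then $\Lambda_1^2=2Y_1^2\le\bar Z^2$. By (F4), $\E\bar Z^4\le CK^2\,\E(1+K')^{-2}=O(1)$. If node $1$ is a hub, deleting it changes $\bar Z$ by at most $2\sqrt K/K'$, so
\[
\Lambda_1^2\le CK+\frac{CK}{K'^2}\Big\{N+\Big(\sum_i\gamma_i\Big)^2\Big\}.
\]
By (F4), $\E[\Lambda_1^4\mid\text{node $1$ is a hub}]=O(N^2/K^2)$. Hubs have probability $K/N$, so $\E\Lambda_1^2=O(1)$ and $\E\Lambda_1^4=O(N/K)=o(N)$.

\emph{Part (b).} Norms under $\pi$ increase with the exponent, so we may enlarge $a,b,c$ until \eqref{eq:holder} holds. With $1/\infty=0$, put
\[
G=N^{1/(1+a)},\qquad B=(N/G)^{1/b},\qquad\zeta=(N/G)^{1/c}.
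\]
By \eqref{eq:holder}, $GB\zeta=\sqrt N$. A node is a hub with probability $1/N$, a listener with probability $GB/N$, and ordinary otherwise. Every hub is joined to every listener. Two ordinary nodes are joined with probability $B/N$, and there are no other edges. Let $\gamma\equiv1/2$, and let $z=\zeta$ on hubs and $z=0$ elsewhere.

Then $\rho\sim B/N$, and $g$ is asymptotic to $G$, $1/B$ and $1$ on the three classes. Hubs and listeners each have $\pi$-mass asymptotic to $G/N$. For finite exponents, $G^a=B^b=\zeta^c=N/G$. For an infinite exponent, the corresponding one of $G,B,\zeta$ equals $1$. So the three norms are bounded.

With probability tending to $e^{-1}$ there is no hub, and then $F=0$. This atom rules out a normal limit under any affine normalization. With probability tending to $e^{-1}$ there is exactly one hub. The number of listeners is then binomial with mean $GB\ge1$, so by the Paley--Zygmund inequality it is at least $GB/2$ with probability at least $1/8$. All responses are nonnegative, and each listener has response at least $\zeta/2$. Hence $\liminf\PP(F\ge\sqrt N/4)>0$, and $\liminf\Var F/N>0$.

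\emph{Part (c).} Keep $G$, $\zeta$, $\gamma$ and $z$. Now $G\to\infty$, $G\le\sqrt N$ and $G\zeta=\sqrt N$. A node is a hub with probability $1/N$. A hub and a non-hub are joined with probability $1/2$, and any other pair with probability $1/(2G)$. Then $\rho\ge1/(2G)$ and $\rho\sim1/(2G)$, which gives the stated conditions on $\rho$ and $w$. Also $g\asymp G$ on hubs and $g\asymp1$ elsewhere, so the norms are bounded as before.

Again $F=0$ if there is no hub. If there is exactly one, then with probability tending to one it has at least $N/3$ neighbors, each of degree at most $N/G$. In that case $F\ge(N/3)(G/N)\zeta/2=\sqrt N/6$. So normality fails.

Finally, $\beta^\circ\asymp1$ everywhere, $y^\circ\ge\zeta$ on hubs, and $\sup Ty^\circ\le2\sup Tz=O(\zeta G/N)$. By \eqref{eq:H}, $\Hfull\gtrsim G\zeta=\sqrt N$ on hubs and $\Hfull=o(1)$ elsewhere. Thus $\liminf\Var\Hfull(\xi_1)>0$.

\emph{Part (d).} Let $w\equiv1$, $\gamma\equiv1/2$ and $z=\pm1$ with equal probability. Then $Tz=0$, so $y^\circ=z$, and $\sigma^2_{n,N}\to1$ when $n=o(N)$. The inputs are centered, independent, and independent of the graph. Also $R_{11}\ge1$, and $R_{1m}\ge1/2$ if $m$ is the only neighbor of node $1$. Hence
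\[
\Var Y_1=\E\sum_mR_{1m}^2\ge1+\tfrac14\PP(d_1=1)\to1+\tfrac14\theta_0e^{-\theta_0}.
\]
By \eqref{eq:tau} and Theorem~\ref{thm:clt}, $\tau^2_{n,N}-\Var Y_1\to0$ when $n=o(N)$.\qed

\end{document}
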